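\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{question}{Question}

\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\ve}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\bialg}{{\rm BiAlg}}
\newcommand{\halg}{{\rm HopfAlg}}
\newcommand{\shalg}{{\rm SHopfAlg}}

\begin{document}

\title[A short proof on epimorphisms of Hopf algebras]{A short proof of Chirv\u asitu's theorem on epimorphisms and monomorphisms of Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chirv\u asitu proved that the universal map from a bialgebra to a Hopf algebra is an epimorphism, that the universal map from a Hopf algebra to a bialgebra is a monomorphism, and that the same holds one step up, for Hopf algebras and Hopf algebras with bijective antipode. We derive all four statements from one observation: identifying two coalgebra maps into a Hopf algebra yields a Hopf algebra. The observation also constructs the right adjoints, with no use of products of bialgebras or cofree coalgebras. The resulting examples of non-surjective epimorphisms and non-injective monomorphisms are verified directly, without the diamond lemma.
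\end{abstract}

\maketitle

\section*{Introduction}

This note is about a theorem of Chirv\u asitu \cite[Theorem 3.2]{Ch1} which explains why epimorphisms of Hopf algebras can fail to be surjective, and monomorphisms to be injective. Hopf algebras form a reflective and coreflective subcategory of bialgebras, and Hopf algebras with bijective antipode form such a subcategory of all Hopf algebras. The theorem says that in both cases the units of the reflection are epimorphisms and the counits of the coreflection are monomorphisms. Applied to suitable Hopf algebras, it gives a non-surjective epimorphism whose target has bijective antipode, and a non-injective monomorphism whose source does \cite[Corollary 3.5]{Ch1}.

The left adjoints involved go back to Takeuchi \cite{Ta}, Manin \cite[\S7]{Ma} and Schauenburg \cite{Sc}. The cofree Hopf algebra on a bialgebra was shown to exist by Agore \cite{Ag}, through the special adjoint functor theorem. It is constructed in \cite{Ch1} inside an infinite product of bialgebras, whose existence is drawn from local presentability; see also Porst \cite{Po}. A separate analysis of skew antipodes then gives the version with bijective antipode. Handier descriptions are available for special classes of bialgebras, such as the finite-dimensional ones \cite{AMS}.

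The proof of the theorem in \cite{Ch1} first treats the units, by showing that the universal object is generated by the iterates of the original one under the antipode or its inverse. That step is short. The counits are then reached indirectly, through a lemma on adjoint triples which needs the adjoints on both sides. Finally, the examples rest on bases of free Hopf algebras obtained from the diamond lemma by Nichols \cite{Ni} and Schauenburg \cite{Sc}, a method pursued further in \cite{Ch2}.

We replace this chain of arguments with Lemma \ref{le:ideal}: the ideal generated by the difference of two coalgebra maps into a Hopf algebra is a Hopf ideal, and is stable under the inverse antipode if there is one. Each half of the theorem follows in a few lines from the lemma and the universal property of the one map concerned. No description of the universal object is needed, and the bijective and non-bijective cases are proved together. The lemma also reverses the order of the work for the right adjoints. We write down a map which is visibly a monomorphism, and deduce its universal property from that fact.

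Several ingredients are borrowed. The lemma rests on the uniqueness of convolution inverses, which also drives the proof in \cite{Ch1}. Its special case for two \emph{Hopf algebra} maps is the familiar description of coequalizers \cite[Remark 2.1]{Ag}; what matters here is that the common domain need not have an antipode. Dividing by the largest Hopf ideal in a kernel is the Hopf image of Banica and Bichon \cite{BB}, and applying this to a large coproduct imitates the proof of the adjoint functor theorem. Our two examples are those of \cite{Ta,Ni,Sc}, and testing the antipode against matrices over an auxiliary algebra is an idea of Takeuchi's \cite{Ta}. Only the way we produce the matrices appears to be new.

Section \ref{se:prelim} collects notation and standard facts. Section \ref{se:main} contains the main theorem and its complete proof.

The next two sections are not used in that proof; they make its setting and its application self-contained. Section \ref{se:adj} constructs the four adjoints, and Section \ref{se:ex} supplies the examples.

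Section \ref{se:comments} closes with a comment and a question.

\section{Preliminaries}\label{se:prelim}

The ground field $k$ is arbitrary. As in \cite{Ch1}, we write $\bialg$, $\halg$ and $\shalg$ for the categories of bialgebras, Hopf algebras, and Hopf algebras with bijective antipode. Bialgebra maps between Hopf algebras commute with antipodes, so the last two are full subcategories of the first. \emph{From now on, $\mc C$ stands for either $\halg$ or $\shalg$.}

We use Sweedler's notation, and the following textbook facts \cite{Sw,Mo}. The antipode $S$ of a Hopf algebra $H$ reverses multiplication and comultiplication. For a coalgebra map $f:C\to H$ and an algebra map $p:H\to A$, the convolution inverse of $pf$ is $pSf$. The bialgebra $H^{op}$ has an antipode exactly when $S$ is bijective, and that antipode is $S^{-1}$. Every coalgebra is the union of its finite-dimensional subcoalgebras.

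A \emph{$\mc C$-ideal} of $H\in\mc C$ is a biideal stable under $S$, and also under $S^{-1}$ if $\mc C=\shalg$. The quotient by a $\mc C$-ideal belongs to $\mc C$, and sums of $\mc C$-ideals are $\mc C$-ideals.

If $S$ is an algebra anti-endomorphism of a bialgebra, the elements $x$ with
\begin{equation}\label{eq:antipode}
S(x_{(1)})x_{(2)}=\ve(x)1=x_{(1)}S(x_{(2)})
\end{equation}
form a subalgebra, so \eqref{eq:antipode} need only be checked on generators.

The free product $\coprod B_i$ of a family of bialgebras, that is, their coproduct as algebras, has a unique bialgebra structure for which the canonical maps $\iota_i$ are bialgebra maps. It is then also the coproduct in $\bialg$. If all $B_i$ belong to $\mc C$, so does $\coprod B_i$. Indeed, the antipodes extend to an algebra anti-endomorphism satisfying \eqref{eq:antipode}, and their inverses, when they exist, extend to its inverse.

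\section{Units and counits}\label{se:main}

The adjunctions in question are those of \cite[Theorem 3.1]{Ch1}. We record them here and postpone their construction to Section \ref{se:adj}.

\begin{theorem}\label{th:exist}
The inclusion $\halg\subset\bialg$ admits a left adjoint $H^*$ and a right adjoint $H_*$. The inclusion $\shalg\subset\halg$ admits a left adjoint $K^*$ and a right adjoint $K_*$.
\end{theorem}

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 3.2]{Ch1}}]\label{th:main}
(a) Let $B$ be a bialgebra. In $\bialg$, the unit $B\to H^*(B)$ is an epimorphism and the counit $H_*(B)\to B$ is a monomorphism.

(b) Let $H$ be a Hopf algebra. In $\halg$, the unit $H\to K^*(H)$ is an epimorphism and the counit $K_*(H)\to H$ is a monomorphism.

In both parts the unit is even an epimorphism of algebras, and the counit a monomorphism of coalgebras.
\end{theorem}

To treat (a) and (b) at once, fix a bialgebra $B$ and write
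\[
\alpha:B\to L,\qquad \beta:R\to B\qquad (L,R\in\mc C)
\]
for the universal maps. Thus every bialgebra map from $B$ to an object of $\mc C$ factors uniquely through $\alpha$, and every bialgebra map from an object of $\mc C$ to $B$ factors uniquely through $\beta$. Part (a) is the case $\mc C=\halg$. Part (b) is the case where $\mc C=\shalg$ and $B$ is a Hopf algebra.

\begin{lemma}\label{le:ideal}
Let $H\in\mc C$, and let $f,g:C\to H$ be coalgebra maps. The ideal $I(f,g)$ generated by $(f-g)(C)$ is a $\mc C$-ideal.
\end{lemma}

\begin{proof}
The ideal $I=I(f,g)$ is a biideal, since $\ve(f-g)=0$ and
\[
\Delta(f-g)=\bigl((f-g)\otimes f+g\otimes(f-g)\bigr)\Delta .
\]
Let $\pi:H\to H/I$ be the projection. The maps $\pi Sf$ and $\pi Sg$ are convolution inverses of the same map $\pi f=\pi g$, so they are equal. Hence $S$ sends the generators of $I$ into $I$, and $S(I)\subseteq I$. If $S$ is bijective, the same argument in $H^{op}$ gives $S^{-1}(I)\subseteq I$.
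\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It is enough to prove the last sentence of the statement.

\emph{The counit.} Let $f,g:C\to R$ be coalgebra maps with $\beta f=\beta g$. Then $\beta$ factors as $\beta'\pi$, where $\pi:R\to R/I(f,g)$ is the projection. The quotient is in $\mc C$, so $\beta'=\beta s$ for a morphism $s:R/I(f,g)\to R$. Now $\beta s\pi=\beta$, and uniqueness of factorizations gives $s\pi=\id$. Therefore $I(f,g)=0$, that is, $f=g$.

\emph{The unit.} Let $f,g:L\to A$ be algebra maps with $f\alpha=g\alpha$. Let $\iota_1,\iota_2:L\to L\amalg L$ be the canonical maps, and $\pi$ the projection of $L\amalg L$ onto its quotient by $I(\iota_1\alpha,\iota_2\alpha)$. This quotient is in $\mc C$ and $\pi\iota_1\alpha=\pi\iota_2\alpha$, so uniqueness of factorizations gives $\pi\iota_1=\pi\iota_2$. The algebra map $L\amalg L\to A$ with components $f,g$ kills $I(\iota_1\alpha,\iota_2\alpha)$, so it has the form $h\pi$. Therefore $f=h\pi\iota_1=h\pi\iota_2=g$.
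\end{proof}

\section{Construction of the adjoints}\label{se:adj}

To prove Theorem \ref{th:exist} we must produce $\beta$ and $\alpha$ for every bialgebra $B$ and both choices of $\mc C$. Call an object of $\mc C$ \emph{small} if its dimension is at most countable.

\begin{proof}[Proof of Theorem \ref{th:exist}, right adjoints]
Up to isomorphism, the bialgebra maps $H_i\to B$ with $H_i\in\mc C$ small form a set. They combine to a bialgebra map $\coprod H_i\to B$. Let $R\in\mc C$ be the quotient of $\coprod H_i$ by the sum of all $\mc C$-ideals in the kernel of this map, and let $\beta:R\to B$ be the induced map.

By construction, $\ker\beta$ contains no non-zero $\mc C$-ideal. If $f,g$ are coalgebra maps into $R$ with $\beta f=\beta g$, then $I(f,g)\subseteq\ker\beta$, so $f=g$ by Lemma \ref{le:ideal}. Thus factorizations through $\beta$ are unique.

Now let $\phi:H\to B$ be a bialgebra map with $H\in\mc C$. For a finite-dimensional subcoalgebra $D\subseteq H$, let $H_D$ be the subalgebra generated by all $S^n(D)$, where $n\ge0$ if $\mc C=\halg$ and $n\in\mathbb Z$ if $\mc C=\shalg$. It is a small object of $\mc C$, so $\phi|_{H_D}$ factors through $\beta$ by construction. By uniqueness these factorizations are compatible. Since $H$ is the directed union of the $H_D$, they glue to a factorization of $\phi$.
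\end{proof}

For the left adjoints we have nothing to add to the classical construction \cite{Ta,Ma}, indexed by $\mathbb Z$ in the bijective case. We recall it for completeness.

\begin{proof}[Proof of Theorem \ref{th:exist}, left adjoints]
Let $n$ range as above. Put $F=\coprod_nB_n$, where $B_n$ is $B$ or $B^{op,cop}$ according as $n$ is even or odd. Let $S:F\to F^{op,cop}$ be the bialgebra map with $S\iota_n=\iota_{n+1}$; it is bijective when $n$ ranges over $\mathbb Z$. Let $J$ be the ideal generated by the elements
\[
\lambda(x)=S(x_{(1)})x_{(2)}-\ve(x)1,\qquad \rho(x)=x_{(1)}S(x_{(2)})-\ve(x)1,
\]
for $x\in\iota_n(B_n)$ and all $n$. These are killed by $\ve$, and
\begin{align*}
\Delta\lambda(x)&=\lambda(x_{(2)})\otimes S(x_{(1)})x_{(3)}+1\otimes\lambda(x), & S\lambda(x)&=\rho(Sx),\\
\Delta\rho(x)&=x_{(1)}S(x_{(3)})\otimes\rho(x_{(2)})+\rho(x)\otimes1, & S\rho(x)&=\lambda(Sx).
\end{align*}
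So $J$ is a biideal with $S(J)\subseteq J$, and equality holds when $n$ ranges over $\mathbb Z$. As \eqref{eq:antipode} holds on the generators of $L=F/J$, we have $L\in\mc C$. Let $\alpha:B\to L$ be induced by $\iota_0$.

Given a bialgebra map $\phi:B\to H$ with $H\in\mc C$, the maps $S_H^n\phi:B_n\to H$ define a bialgebra map $F\to H$. It intertwines $S$ and $S_H$, hence kills $J$ and gives a factorization of $\phi$ through $\alpha$. There is no other, because $\iota_n=S^n\iota_0$ and morphisms commute with antipodes.
\end{proof}

\section{Examples}\label{se:ex}

To turn Theorem \ref{th:main} into counterexamples, one needs the following facts from \cite{Ta,Ni,Sc}. We reprove them below.

\begin{proposition}\label{pr:ex}
Over any field there is

(a) a Hopf subalgebra of an object of $\shalg$ whose antipode is not surjective;

(b) a quotient Hopf algebra of an object of $\shalg$ whose antipode is not injective.
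\end{proposition}

\begin{corollary}[{\cite[Corollary 3.5]{Ch1}}]\label{co:ex}
In $\halg$ there is an injective, non-surjective epimorphism whose target has bijective antipode, and a surjective, non-injective monomorphism whose source has bijective antipode.
\end{corollary}

\begin{proof}
If $H$ is as in Proposition \ref{pr:ex} (a), its inclusion into an object of $\shalg$ factors through $H\to K^*(H)$, which is therefore injective. If $H$ is as in (b), the projection onto $H$ factors through $K_*(H)\to H$, which is therefore surjective. Neither map is bijective, since $H\notin\shalg$. Theorem \ref{th:main} (b) does the rest.
\end{proof}

The same reasoning, applied to the bialgebras $H^{op}$ and Theorem \ref{th:main} (a), gives examples of both kinds in $\bialg$.

Let $K_n$ be the algebra generated by the entries of $n\times n$ matrices $x^r$, $r\in\mathbb Z$, subject to the relations saying that the transpose of $x^{r+1}$ is a two-sided inverse of $x^r$. The formulas
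\[
\Delta(x^r_{ij})=\sum_lx^r_{il}\otimes x^r_{lj},\qquad \ve(x^r_{ij})=\delta_{ij},\qquad S(x^r_{ij})=x^{r+1}_{ji}
\]
respect the relations and satisfy \eqref{eq:antipode} on the generators, and $S$ is invertible. So $K_n\in\shalg$; it is the Hopf algebra studied in \cite[\S3]{Sc}.

To map $K_n$ to an algebra we need a matrix which can be inverted and transposed indefinitely, in both directions. We arrange this by twisting with a quantum torus, so that every inverse after the first is given by a geometric series.

Let $\Lambda$ be an algebra, and let $\sigma,\tau$ be permutations of $\{1,\dots,n\}$ with $\sigma^2=\tau^2=\id$ and $\sigma(i)\ne\tau(i)$ for all $i$. Define a symmetric integer matrix $w$ by
\[
w_{i,\sigma(i)}=-1,\qquad w_{i,\tau(i)}=1,\qquad w_{ij}=0\ \text{ otherwise}.
\]
Let $\Lambda((q))$ be the algebra of Laurent series in a central variable $q$. Let $A$ be the quantum torus over $\Lambda((q))$ on invertible generators $b_1,\dots,b_n,c_1,\dots,c_n$. These commute with $\Lambda((q))$ and with one another, except that
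\[
b_jc_i=q^{w_{ij}}c_ib_j .
\]
As an iterated skew Laurent polynomial ring, $A$ is free over $\Lambda((q))$ on the monomials $c^\mu b^\nu$, $\mu,\nu\in\mathbb Z^n$.

\begin{lemma}\label{le:twist}
Let $U\in GL_n(\Lambda)$, and suppose that all the entries $U_{i,\sigma(i)}$ and $(U^{-1})_{i,\tau(i)}$ are invertible. There are matrices $Y_r$ over $\Lambda((q))$, $r\in\mathbb Z$, with $Y_0=U^{-1}$, such that
\[
\phi(x^r_{ij})=(Y_r)_{ij}\,c_i^{e}b_j^{e},\qquad e=(-1)^r,
\]
defines an algebra map $\phi:K_n\to A$, and such that for $r\ge1$:

(a) if a subalgebra $\Lambda_0\subseteq\Lambda$ contains the entries of $U$ and the inverses of the $U_{i,\sigma(i)}$, then $Y_r$ has entries in $\Lambda_0((q))$;

(b) if $U$ is block upper triangular and $\sigma$ preserves the blocks, then $Y_r$ is block lower triangular for odd $r$ and block upper triangular for even $r$.
\end{lemma}

\begin{proof}
Define a twisted transposition by $\theta(Z)_{ij}=q^{w_{ij}}Z_{ji}$. If $Y_r$ is invertible, so is $\phi(x^r)={\rm diag}(c_i^e)\,Y_r\,{\rm diag}(b_j^e)$, and the $(j,i)$ entry of its inverse is
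\[
(Y_r^{-1})_{ji}\,b_j^{-e}c_i^{-e}=\theta(Y_r^{-1})_{ij}\,c_i^{-e}b_j^{-e}.
\]
So $\phi$ is well defined provided all $Y_r$ are invertible and $Y_{r+1}=\theta(Y_r^{-1})$.

Say that $Z$ is \emph{$\sigma$-led} if, for some $m\in\mathbb Z$, the matrix $q^{-m}Z$ has entries in $\Lambda[[q]]$, and those in the positions $(i,\sigma(i))$ are invertible in $\Lambda[[q]]$. In that case
\[
\theta(Z)=q^{m-1}(D+qM)
\]
with $D,M$ over $\Lambda[[q]]$, where $D$ has invertible entries in the positions $(i,\sigma(i))$ and zeros elsewhere. Hence $\theta(Z)$ is invertible, with
\begin{equation}\label{eq:series}
\theta(Z)^{-1}=q^{1-m}\sum_{s\ge0}(-qD^{-1}M)^sD^{-1}.
\end{equation}
The sum is congruent to $D^{-1}$ modulo $q$, so $\theta(Z)^{-1}$ is again $\sigma$-led.

Since $Y_0^{-1}=U$ is $\sigma$-led, the recursion $Y_{r+1}=\theta(Y_r^{-1})$ defines invertible matrices for all $r\ge1$. Passing from $\theta$ to $\theta^{-1}$ replaces $w$ with $-w$, which interchanges $\sigma$ and $\tau$. Since $Y_0$ is $\tau$-led, the recursion $Y_{r-1}=(\theta^{-1}(Y_r))^{-1}$ likewise defines invertible matrices for all negative indices.

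In (a), $U$ is $\sigma$-led over $\Lambda_0$, so the forward recursion can be carried out over $\Lambda_0$. In (b), $\theta$ interchanges the two triangular shapes, and \eqref{eq:series} preserves each of them because $D$ is block diagonal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:ex}]
Both parts start from the matrix
\[
P=\begin{pmatrix}1&t\\t&1\end{pmatrix}.
\]

(a) Take $n=2$, $\Lambda=k(t)$, $\Lambda_0=k[t]$, $U=P$, $\sigma=\id$ and $\tau=(12)$. Every entry of $P^{-1}$ is non-zero, so Lemma \ref{le:twist} applies. The $x^r_{ij}$ with $r\ge1$ generate a Hopf subalgebra $H\subseteq K_2$, which $\phi$ maps into the subalgebra $\bigoplus\Lambda_0((q))c^\mu b^\nu$ of $A$. That subalgebra does not contain $\phi(x^0_{11})=(1-t^2)^{-1}c_1b_1$. So $x^0_{11}\notin H$. As $S$ is injective on $K_2$, the element $x^1_{11}=S(x^0_{11})$ of $H$ is not in $S(H)$.

(b) Take $n=4$ and $\Lambda={\rm End}_k(V)$, where $V=k[t,z]$ and $t$ acts by multiplication. The operators $1-t^2$ and $-t$ are injective, and both have cokernels of countably infinite dimension. Hence there is an invertible $u\in\Lambda$ with $u(1-t^2)=-t$. Then
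\[
Q=\begin{pmatrix}1-ut&u\\u&1-ut\end{pmatrix}
\]
satisfies $QP=1$. On the other hand, $P$ is not surjective on $V^2$: the two components of any vector in its image agree at $t=1$. So $E=1-PQ$ is a non-zero idempotent with $EP=0=QE$, and the $4\times4$ matrices
\[
U=\begin{pmatrix}P&E\\0&Q\end{pmatrix},\qquad U^{-1}=\begin{pmatrix}Q&0\\E&P\end{pmatrix}
\]
are mutually inverse. Lemma \ref{le:twist} applies with $\sigma=(34)$ and $\tau=(12)$, since the relevant entries all equal $1$ or $u$.

Let $I\subset K_4$ be the ideal generated by the $x^r_{ij}$ with $r\ge1$, where $i\le2<j$ for odd $r$ and $j\le2<i$ for even $r$. The formulas for $\Delta,\ve,S$ show that $I$ is a Hopf ideal, and $\phi(I)=0$ by Lemma \ref{le:twist} (b). Because $E\ne0$, there are indices $j\le2<i$ with $\phi(x^0_{ij})\ne0$. Then $x^0_{ij}\notin I$, whereas $S(x^0_{ij})=x^1_{ji}\in I$. So the antipode of $K_4/I$ is not injective.
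\end{proof}

\section{A comment and a question}\label{se:comments}

In the construction of $\beta$ in Section \ref{se:adj}, the comultiplication of $B$ served only to make $\beta$ a bialgebra map. If $B$ is merely an algebra and the $H_i\to B$ are algebra maps, the same proof produces the cofree Hopf algebra on $B$, first shown to exist in \cite{Ag}, as well as its analogue with bijective antipode. It shows in addition that a coalgebra map into either of these is determined by its composite with $\beta$.

In each example of Corollary \ref{co:ex}, only one of the two Hopf algebras has bijective antipode. This is unavoidable for units and counits, which are isomorphisms when $B\in\mc C$. The present note therefore does not settle \cite[Questions 1 and 2]{Ch1}:

\begin{question}
Can a morphism between two objects of $\shalg$ be a non-surjective epimorphism, or a non-injective monomorphism, in $\halg$?
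\end{question}

\end{document}
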